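\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Bounded quasi-periodic solutions to the discrete derivative nonlinear Schr\"odinger equation with complex conjugate reduction}
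\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a fully discrete derivative nonlinear Schr\"odinger equation in which the complex conjugate reduction is built in. Its Lax pair defines commuting maps on polynomial Lax matrices, and we integrate these maps in Riemann theta functions for every genus. The resulting solutions are nonsingular, bounded and quasi-periodic. Up to reversal of lattice steps, they are all the finite-gap solutions on smooth curves of even degree. Such a curve with $2n$ negative branch points carries exactly $2^n$ real tori, and the maximal amplitude on each torus is an explicit sum over the branch points. One formula covers the discrete Kaup--Newell, Chen--Lee--Liu and Gerdjikov--Ivanov equations. It solves the periodic initial value problem for generic data, and it converges at second order to solutions of the continuous equations. Curves branched at zero or at infinity are also treated.
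\\[2mm]
Keywords: discrete derivative nonlinear Schr\"odinger equation, complex conjugate reduction, quasi-periodic solutions, real tori, Riemann theta function
\\[1mm]
MSC numbers: 35Q55, 37K20, 37K60, 39A36
\end{abstract}

\section{Introduction}\label{sec-1}

The derivative nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{KN}
\ii u_t+u_{xx}-2\ii\delta(|u|^2u)_x=0,\qquad \delta=\pm1,
\end{equation}
describes Alfv\'en waves and short optical pulses, and was integrated by Kaup and Newell (KN) \cite{KN}. The two signs are exchanged by $x\to-x$, so we take $\delta=1$. It is the member $\kappa=0$ of the gauge equivalent family \cite{Kundu}
\begin{equation}\label{Kundu}
\ii q_t+q_{xx}+2\ii(\kappa-2)|q|^2q_x+2\ii(\kappa-1)q^2q_x^*+\kappa(\kappa-1)|q|^4q=0,
\end{equation}
where the star denotes complex conjugation. The members $\kappa=1$ and $\kappa=2$ are the Chen--Lee--Liu (CLL) and Gerdjikov--Ivanov (GI) equations \cite{CLL,GI}.

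Theta function solutions of fully discrete DNLS systems are known in the unreduced setting, where $u$ and $u^*$ are replaced by independent fields $u$ and $v$. A system of KN type was derived in \cite{XCZ} from the Darboux matrix
\begin{equation}\label{D}
D^{(\beta)}(u,v)=\begin{pmatrix}\lambda^2\varrho-\beta^2&\lambda\varrho u\\ \lambda\varrho v&1\end{pmatrix},\qquad \varrho=\frac{2}{1+\sqrt{1-4uv}},
\end{equation}
and a system of CLL type was integrated in \cite{XYLZ}. Recently Xu, Liu and Zhu \cite{XLZ} expressed solutions of the KN type system in theta functions. Their formulas contain exponential factors whose modulus need not be one, and the theta denominators are not shown to be nonzero. They also list three open problems: to reach \eqref{KN} itself, since their system does not allow the conjugate reduction; to treat other Riemann surfaces, such as those branched at infinity; and to unify the algebro-geometric solutions of the three discrete DNLS equations.

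We address these problems for the following equation. Let $T_j$ be the shift $m_j\to m_j+1$ on $\ZZ^2$, let $\Delta_j=T_j-1$, and fix lattice parameters $\ep_1\ne\ep_2$ with $\Im\ep_j>0$. The equation is
\begin{subequations}\label{E}
\begin{align}
&b_j=a_ju-a_j^*T_ju,\qquad |a_j|=|\ep_j|,\qquad 2\Re(\ep_j-a_j)=|b_j|^2\qquad(j=1,2),\label{Ea}\\
&\Delta_2b_1=\Delta_1b_2,\label{Eb}\\
&a_1T_1a_2=a_2T_2a_1,\qquad \Delta_2a_1-\Delta_1a_2=b_2^*T_2b_1-b_1^*T_1b_2.\label{Ec}
\end{align}
\end{subequations}
Relation \eqref{Ea} makes $a_j$ an algebraic function of $u$, $T_ju$ and their conjugates, as $\varrho$ is of $u,v$ in \eqref{D}. Relation \eqref{Eb} is the equation of motion, and \eqref{Ec} selects consistent branches. In the Miwa variables
\begin{equation}\label{Miwa}
x=2m_1\Im\ep_1+2m_2\Im\ep_2,\qquad t=m_1\Im\ep_1^2+m_2\Im\ep_2^2,
\end{equation}
its continuum limit is \eqref{KN}. Our main result, Theorem \ref{main}, gives the finite-gap solutions of \eqref{E} and of its CLL and GI forms by one formula, for every genus. It proves that they are nonsingular and quasi-periodic, and it determines their sharp amplitude.

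The principle behind \eqref{E}, namely composing two elementary Darboux steps with conjugate parameters, is not new. Tsuchida used binary Darboux matrices to discretize the CLL equation in space \cite{Ts15}, and obtained a Yang--Baxter map for the massive Thirring model \cite{Ts24}. Related lattices and refactorization maps appear in \cite{NCQ,Ts02,KM,KIPP}. Closest to \eqref{E} are the fully discrete GI equations of Mu and Zhao \cite{MZ}, which are built on conjugate pairs of parameters, admit the conjugate reduction, and have soliton and multiple-pole solutions. To our knowledge, real finite-gap solutions of fully discrete DNLS equations have not been constructed before. We also borrow two ideas from the continuous theory. Real tori are labelled by signs of a polynomial, as Grinevich and Novikov \cite{GN} did for the sine-Gordon tori counted by Cherednik \cite{Ch}. Amplitudes are computed at critical points, as in Wright's sharp bound for the continuous DNLS equation \cite{Wright}; see \cite{BT} for the NLS case.

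Section \ref{sec-2} gives the Lax pair and the associated maps, and Section \ref{sec-3} integrates these maps in theta functions. Section \ref{sec-4} classifies the real tori and presents the solutions. Section \ref{sec-5} treats the periodic problem and the continuum limit, and Section \ref{sec-6} concludes.

\section{The Lax pair and nonlinear integrable maps}\label{sec-2}

Put $\zeta=\lambda^2$. For a polynomial $P$, let $P^*$ be the polynomial with conjugated coefficients. Let $\cQ$ be the real algebra of matrices
$\left(\begin{smallmatrix}P(\zeta)&\lambda Q(\zeta)\\-\lambda Q^*(\zeta)&P^*(\zeta)\end{smallmatrix}\right)$.
These are the polynomial matrices that satisfy
\begin{equation}\label{sym}
X(-\lambda)=\sigma_3X(\lambda)\sigma_3,\qquad X(\lambda^*)=\sigma_2X(\lambda)^*\sigma_2,
\end{equation}
where $\sigma_2,\sigma_3$ are Pauli matrices and the star acts entrywise. For $\Im\ep>0$, let $\cS_\ep$ be the set of matrices
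\begin{equation}\label{M}
M=\begin{pmatrix}1+\zeta a&\lambda b\\-\lambda b^*&1+\zeta a^*\end{pmatrix}
\quad\text{with}\quad \det M=(1+\ep\zeta)(1+\ep^*\zeta).
\end{equation}
We write $\mu=\lambda_0^2=-1/\ep$ and $\mu_j=\lambda_j^2=-1/\ep_j$.

To see the relation with \eqref{D}, take $\beta^2=\mu$, $D=D^{(\beta)}(u,v)$ and $D'=D^{(\beta^*)}(u',v)$. Since $\varrho(1-\varrho uv)=1$,
\[
\diag(\ep,\ep^*)\,\adj(D')\,D=\begin{pmatrix}1+\zeta\ep\varrho/\varrho'&\lambda\ep(\varrho u-\varrho'u')\\ \lambda\ep^*v(\mu\varrho'-\mu^*\varrho)&1+\zeta\ep^*\varrho'/\varrho\end{pmatrix}.
\]
Thus \eqref{M} is the conjugation symmetric form of one step of \cite{XLZ} followed by an inverse step with the conjugate parameter.

\begin{proposition}\label{P-lax}
Let $M_j$ be the matrix \eqref{M} with entries $a_j,b_j$. Every solution of \eqref{E} satisfies
\begin{equation}\label{zc}
(T_1M_2)M_1=(T_2M_1)M_2,\qquad M_j\in\cS_{\ep_j}.
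\end{equation}
Conversely, a solution of \eqref{zc} and a value $u(0,0)$ determine a unique solution of \eqref{E}.
\end{proposition}

\begin{proof}
The last two relations in \eqref{Ea} say that $M_j\in\cS_{\ep_j}$. The coefficients of $\lambda,\lambda^2,\lambda^4$ in the first row of \eqref{zc} are \eqref{Eb} and \eqref{Ec}. Now suppose that $b_{(i)}=a_{(i)}u_{i-1}-a_{(i)}^*u_i$ along a path of $N$ edges, and put $\Pi=\prod a_{(i)}$. By induction, the two entries in the first row of $M_{(N)}\cdots M_{(1)}$ begin with
\begin{equation}\label{tele}
\Pi\lambda^{2N},\qquad(\Pi u_0-\Pi^*u_N)\lambda^{2N-1}.
\end{equation}
For $N=2$ this shows that the coefficient of $\lambda^3$ in \eqref{zc} is exactly the consistency condition of the recursions $T_ju=(a_ju-b_j)/a_j^*$.
\end{proof}

\begin{proposition}\label{P-fac}
{\rm(i)} The map $M\mapsto\ker M(\lambda_0)$ is a bijection from $\cS_\ep$ to $\mathbb{CP}^1$. The line spanned by $(\lambda_0,y^*)^T$, $y\in\mathbb C\cup\{\infty\}$, corresponds to
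\begin{equation}\label{ab}
a=\ep\,\frac{1-\ep^*|y|^2}{1-\ep|y|^2},\qquad b=\frac{(\ep-\ep^*)y}{1-\ep|y|^2}.
\end{equation}
{\rm(ii)} If $X\in\cQ$, $M\in\cS_\ep$ and $X(\lambda_0)$ annihilates $\ker M(\lambda_0)$, then $XM^{-1}\in\cQ$.

\noindent{\rm(iii)} Given $M_1\in\cS_{\ep_1}$ and $M_2'\in\cS_{\ep_2}$, there are unique $M_2\in\cS_{\ep_2}$ and $M_1'\in\cS_{\ep_1}$ with $M_2'M_1=M_1'M_2$. They satisfy
\begin{equation}\label{ker}
\ker M_2'(\lambda_2)=M_1(\lambda_2)\ker M_2(\lambda_2),\qquad \ker M_1'(\lambda_1)=M_2(\lambda_1)\ker M_1(\lambda_1).
\end{equation}
\end{proposition}

\begin{proof}
(i) The zero $\lambda_0$ of $\det M$ is simple, so the kernel is a line. It contains $(\lambda_0,y^*)^T$ if and only if $a=\ep(1+by^*)$ and $b=(a-\ep^*)y$, and \eqref{ab} is the unique solution. For $y=\infty$ one gets $a=\ep^*$, $b=0$. With these entries $\det M$ is a real quadratic in $\zeta$ that equals $1$ at $0$ and vanishes at $\mu$. Hence $M\in\cS_\ep$.

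(ii) The matrix $X\adj M$ vanishes at $\lambda_0$. By \eqref{sym} it vanishes at all four points $\pm\lambda_0,\pm\lambda_0^*$, so it is divisible by $\det M$.

(iii) The kernel of $X=M_2'M_1$ at $\lambda_2$ is a line. It must be the kernel of $M_2(\lambda_2)$, and this determines $M_2$. By (ii), $M_1'=XM_2^{-1}\in\cQ$. It has degree two in $\lambda$, equals $I$ at $\lambda=0$ and has the required determinant. Computing the kernels of $X(\lambda_2)$ and $X(\lambda_1)$ from both factorizations gives \eqref{ker}.
\end{proof}

A staircase is a periodic path with steps $(1,0)$ and $(0,1)$ in which both steps occur. Part (iii) also holds with the indices interchanged. Therefore arbitrary edge matrices on a staircase, together with one value of $u$, determine a unique solution of \eqref{E} on all of $\ZZ^2$.

For small $u$, with $a_j$ close to $\ep_j$, relation \eqref{Ec} follows from the other two. Indeed, $T_2u$ enters the linearization of \eqref{Eb} with the coefficient $\ep_1-\ep_2^*\neq0$. So \eqref{Eb} has only one small solution $T_2u$, and (iii) supplies it.

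By \eqref{Ec} there is a real function $\Phi$ with $e^{\ii\Delta_j\Phi}=a_j/\ep_j$. For $\kappa=0,1,2$ put $q=e^{-\ii\kappa\Phi}u$, $c_j=e^{-\ii\kappa\Phi}b_j$ and $\varpi_j=(a_j/\ep_j)^\kappa$. Then \eqref{E} takes the local form
\begin{equation}\label{Ek}
\begin{aligned}
&c_j=a_jq-a_j^*\varpi_jT_jq,\qquad |a_j|=|\ep_j|,\qquad 2\Re(\ep_j-a_j)=|c_j|^2,\\
&\varpi_2T_2c_1-c_1=\varpi_1T_1c_2-c_2,\\
&a_1T_1a_2=a_2T_2a_1,\qquad \Delta_2a_1-\Delta_1a_2=\varpi_2c_2^*T_2c_1-\varpi_1c_1^*T_1c_2.
\end{aligned}
\end{equation}
These are the discrete KN, CLL and GI equations considered here.

We now introduce the Lax matrices. Let $R(\zeta)$ be a real monic polynomial of degree $2g+2\ge4$ with simple roots, none of them positive. Let $\cL(R)$ be the set of matrices
\begin{equation}\label{L}
L=\begin{pmatrix}G(\zeta)&\lambda F(\zeta)\\ \lambda F^*(\zeta)&-G(\zeta)\end{pmatrix},\qquad G^2+\zeta FF^*=R,
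\end{equation}
where $G=\sum G_i\zeta^i$ is real and monic of degree $g+1$, and $F=\sum F_i\zeta^i$ has degree at most $g$. Put $u(L)=F_g/2$. Note that $\ii L\in\cQ$. Excluding positive roots loses nothing, because \eqref{L} forces $R\ge0$ for $\zeta>0$. A solution of \eqref{E} is called \emph{finite-gap} with the curve
\[
\mathcal R:\quad\xi^2=R(\zeta)
\]
if there is $L:\ZZ^2\to\cL(R)$ with $u=u(L)$ and $(T_jL)M_j=M_jL$.

Let $\iota(\zeta,\xi)=(\zeta,-\xi)$, and let $\fp=(\mu,\xi_0)\in\mathcal R$ with $\Im\mu>0$. Since $R$ has no double root, $L(\lambda_0)\ne0$. Hence the eigenspace of $L(\lambda_0)$ for the eigenvalue $\xi_0$ is a line. Let $M=M(\fp;L)\in\cS_\ep$ have this line as its kernel, and define
\[
S_\fp L=MLM^{-1}.
\]

\begin{proposition}\label{P-map}
{\rm(i)} $S_\fp$ is a bijection of $\cL(R)$ with inverse $S_{\iota\fp}$. The matrix $\widehat L=S_\fp L$ satisfies
\begin{equation}\label{step}
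b=a\,u(L)-a^*u(\widehat L),\qquad \widehat G(0)=G(0),\qquad \widehat F(0)=F(0)-2G(0)b.
\end{equation}
{\rm(ii)} Let $\fp_j$ lie over $\mu_j$. Then $S_{\fp_1}$ and $S_{\fp_2}$ commute. For each $L_0\in\cL(R)$, the matrices $L=S_{\fp_1}^{m_1}S_{\fp_2}^{m_2}L_0$ and $M_j=M(\fp_j;L)$ give a finite-gap solution.

\noindent{\rm(iii)} Every finite-gap solution has $L=S_{\fp_1}^{m_1'}S_{\fp_2}^{m_2'}L_0$, where $m_j'$ is a function of $m_j$ with increments $\pm1$.
\end{proposition}

\begin{proof}
(i) Proposition \ref{P-fac}(ii), applied to $\ii ML$, gives $\ii\widehat L\in\cQ$. The matrices $\widehat L$ and $L$ have the same trace, determinant, leading term and value at $\lambda=0$. So $\widehat L\in\cL(R)$ and $\widehat G(0)=G(0)$. The other relations in \eqref{step} are the coefficients of $\lambda^{2g+3}$ and $\lambda$ in the $(1,2)$ entry of $\widehat LM=ML$. The image of $M(\lambda_0)$ is the kernel of $\adj M(\lambda_0)$, and $\widehat L(\lambda_0)$ acts on it by $-\xi_0$. Since $\adj M\in\cS_\ep$, we get $M(\iota\fp;\widehat L)=\adj M$, which gives the inverse.

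(ii) Apply Proposition \ref{P-fac}(iii) to $M_1=M(\fp_1;L)$ and $M_2'=M(\fp_2;S_{\fp_1}L)$. The invertible matrices $M_1(\lambda_2)$ and $M_2(\lambda_1)$ carry eigenlines to eigenlines with the same eigenvalue. By \eqref{ker}, $M_2=M(\fp_2;L)$ and $M_1'=M(\fp_1;S_{\fp_2}L)$. This proves commutativity and \eqref{zc}, and \eqref{step} gives the first relation in \eqref{Ea}.

(iii) The kernel of $M_j(\lambda_j)$ is invariant under $L(\lambda_j)$. Hence $M_j$ is $M(\fp_j;L)$ or $M(\iota\fp_j;L)$. By \eqref{ker}, opposite edges of a square carry the same point, so the choice depends only on $m_j$.
\end{proof}

\section{Theta function expressions of the real potentials}\label{sec-3}

Let $\infty_\pm$ be the points of $\mathcal R$ where $\xi\sim\pm\zeta^{g+1}$. Fix the invariant $G(0)$ and put $\fo_\pm=(0,\pm G(0))$. These two points coincide if $R(0)=0$, and this case is allowed. The antiholomorphic involution $\rho(\zeta,\xi)=(\zeta^*,\xi^*)$ fixes $\infty_\pm$ and $\fo_\pm$. Put $\tau=\iota\rho$.

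Since $\rho$ reverses intersection numbers, its $(-1)$-eigenlattice in $H_1(\mathcal R,\ZZ)$ is primitive, isotropic and of rank $g$. So there is a canonical basis $\mathfrak a_j,\mathfrak b_j$ with $\rho\,\mathfrak a_j=-\mathfrak a_j$. Let $\vec\omega$ be the normalized holomorphic differentials, $B$ the period matrix and $\theta(\cdot)=\theta(\cdot\,;B)$. By the normalization, the pullbacks of $\vec\omega$ by $\rho$ and $\tau$ are $-\overline{\vec\omega}$ and $\overline{\vec\omega}$. Let $\cA(\fq)=\int_{\infty_+}^\fq\vec\omega$ on the universal cover. Choose lifts of $\fo_\pm$, the same one if they coincide, and put $\vec\eta_\pm=\cA(\fo_\pm)$. By Abel's theorem we can lift $\infty_-$ so that $\cA(\infty_-)=\vec\eta_++\vec\eta_-$.

We use the following classical facts \cite{Fay,Mumford}, in which $\vec K$ is the Riemann constant vector and $E$ is the prime form.
\begin{itemize}
\item An effective divisor $\cD$ of degree $g$ that contains no divisor $\fq+\iota\fq$ is nonspecial.
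\item If $\cD$ is nonspecial, then $\fq\mapsto\theta(\cA(\cD)+\vec K-\cA(\fq))$ has zero divisor exactly $\cD$.
\item The quotients $\theta(\vec Z-\cA(\fq))/\theta(\vec Z'-\cA(\fq))$ and $E(\fq,\fp)/E(\fq,\fp')$ are unchanged along $\mathfrak a_j$. Along $\mathfrak b_j$ they are multiplied by $e^{2\pi\ii(Z_j-Z_j')}$ and $e^{2\pi\ii(\cA_j(\fp)-\cA_j(\fp'))}$. The second quotient has divisor $\fp-\fp'$.
\end{itemize}

An eigenvector of $L$ with eigenvalue $\xi$ is $(f/\lambda,1)^T$, where
\begin{equation}\label{f}
f=\frac{\xi+G}{F^*}=\frac{\zeta F}{\xi-G},\qquad f(\fq)\,f(\tau\fq)^*=-\zeta(\fq).
\end{equation}
This function determines $L$, since $F^*=2\xi/(f-f\circ\iota)$ and $G=F^*(f+f\circ\iota)/2$.

\begin{proposition}\label{P-div}
For every $L\in\cL(R)$ there is a nonspecial effective divisor $\cD$ of degree $g$ such that
\begin{equation}\label{div}
(f)=\fo_-+\tau\cD-\infty_+-\cD.
\end{equation}
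The vector $\vec Z=\cA(\cD)-\vec\eta_-+\vec K$ satisfies $\theta(\vec Z)\ne0$ and $\theta(\vec Z-\vec\eta_+)\neq0$. For some $\gamma\ne0$,
\begin{align}
f(\fq)&=\gamma\,\frac{E(\fq,\fo_-)}{E(\fq,\infty_+)}\,
\frac{\theta(\vec Z-\cA(\fq))\,\theta(\vec Z)}{\theta(\vec Z+\vec\eta_--\cA(\fq))\,\theta(\vec Z-\vec\eta_+)},\label{ftheta}\\
u(L)&=-\gamma\,\frac{E(\infty_-,\fo_-)}{E(\infty_-,\infty_+)}\,
\frac{\theta(\vec Z-\vec\eta_+-\vec\eta_-)\,\theta(\vec Z)}{\theta^2(\vec Z-\vec\eta_+)}.\label{utheta}
\end{align}
\end{proposition}

\begin{proof}
We have $F\not\equiv0$ because $R$ is not a square. Let $\nu$ be a root of $F^*$ of order $d$. If $R(\nu)\ne0$, the two expressions for $f$ show a pole of order $d$ at $(\nu,G(\nu))$ and no pole at $(\nu,-G(\nu))$. If $R(\nu)=0$, then $G(\nu)=0$, and $d=1$ because the roots of $R$ are simple. In that case $f$ has a simple pole at the branch point. At $\infty_+$ there is a pole of order $g+1-\deg F$, while $f(\infty_-)=-u(L)$ is finite. Hence the pole divisor is $\infty_++\cD$, where $\cD$ has degree $g$ and contains no $\fq+\iota\fq$.

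Next, $f(\fo_-)=0$. This follows from the second expression for $f$ if $G(0)\ne0$. If $G(0)=0$, it follows from the first, because then $|F(0)|^2=R'(0)\ne0$. Write the zero divisor as $\fo_-+\cD'$. The last identity in \eqref{f} gives $\cD'+\tau\cD'=\cD+\tau\cD$. Since $\cD'$ and $\cD$ are disjoint, $\cD'=\tau\cD$.

The points $\fo_-$ and $\infty_-$ are not poles of $f$, so they are not in $\cD$. Thus $\theta(\vec Z+\vec\eta_--\cA(\fq))$ does not vanish at these points, which gives the two nonvanishing statements. By \eqref{div}, $\theta(\vec Z-\cA(\fq))$ has zero divisor $\tau\cD$. The right side of \eqref{ftheta} is therefore single valued and has the divisor of $f$. Evaluation at $\infty_-$ gives \eqref{utheta}.
\end{proof}

We call $(\vec Z,\gamma)$ the coordinates of $L$. One may add a period to $\vec Z$ and adjust $\gamma$ accordingly; integer periods leave $\gamma$ unchanged.

Lift $\fp$ along any path from $\infty_+$, and lift $\rho\fp$ along the image of that path under $\rho$. Put $E_\fp(\fq)=E(\fq,\fp)/E(\fq,\rho\fp)$ and
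\begin{equation}\label{freq}
\vec\Omega=\cA(\rho\fp)-\cA(\fp)=-2\Re\cA(\fp),\qquad
e^{\ii k}=\frac{E_\fp(\fo_-)}{E_\fp(\fo_+)},\qquad
e^{\ii l}=\frac{\ep^*}{\ep}\,\frac{E_\fp(\infty_+)}{E_\fp(\fo_+)}.
\end{equation}

\begin{proposition}\label{P-lin}
The quantities $\vec\Omega,k,l$ are real. The map $S_\fp$ acts by $(\vec Z,\gamma)\mapsto(\vec Z+\vec\Omega,\gamma e^{\ii k})$, and the entry $a$ of $M(\fp;L)$ is
\begin{equation}\label{atheta}
a=\ep e^{\ii l}\,\frac{\theta(\vec Z+\vec\Omega)\,\theta(\vec Z-\vec\eta_+)}{\theta(\vec Z)\,\theta(\vec Z+\vec\Omega-\vec\eta_+)}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\vec\Omega$ is real, $|E_\fp|$ is single valued on $\mathcal R$. The function $\log|E_\fp(\fq)E_\fp(\rho\fq)|$ is harmonic without singularities, hence constant. So $|E_\fp|$ has the same value at all fixed points of $\rho$, and $k,l$ are real.

Let hats refer to $S_\fp L$. As $M$ maps eigenvectors to eigenvectors,
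\begin{equation}\label{chi}
\begin{pmatrix}\chi_1\\ \chi_2\end{pmatrix}:=\frac1{1+\ep^*\zeta}\begin{pmatrix}1+\zeta a&\zeta b\\-b^*&1+\zeta a^*\end{pmatrix}\begin{pmatrix}f\\1\end{pmatrix}=\chi_2\begin{pmatrix}\widehat f\\1\end{pmatrix}.
\end{equation}
Define the divisor of a vector as the minimum of the divisors of its components. Then $(f,1)^T$ has divisor $-\cD-\infty_+$. The matrix in \eqref{chi}, including its scalar factor, is holomorphic on the $\zeta$-sphere except for a simple pole at $\mu^*$. The fibre over $\mu^*$ is $\rho\fp+\tau\fp$. Moreover, $M$ annihilates the eigenline at $\fp$, and by \eqref{sym} also the one at $\tau\fp$. Hence
\[
(\chi_2)-\widehat\cD-\infty_+\ \ge\ -\cD-\infty_++\fp+\tau\fp-(\rho\fp+\tau\fp).
\]
Both sides have degree $-g-1$, so equality holds. Together with \eqref{div} this gives
\[
(\chi_2)=\widehat\cD-\cD+\fp-\rho\fp,\qquad(\chi_1/f)=\tau\widehat\cD-\tau\cD+\fp-\rho\fp.
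\]
In particular we may take $\widehat Z=\vec Z+\vec\Omega$.

The function $f$ vanishes at $\fo_-$, and by \eqref{f} the function $\zeta/f$ vanishes at $\fo_+$. So $\chi_2(\fo_-)=1$ and $(\chi_1/f)(\fo_+)=1$. Comparing divisors and these values, we obtain
\begin{align}
\chi_2(\fq)&=\frac{E_\fp(\fq)}{E_\fp(\fo_-)}\,\frac{\theta(\widehat Z+\vec\eta_--\cA(\fq))\,\theta(\vec Z)}{\theta(\vec Z+\vec\eta_--\cA(\fq))\,\theta(\widehat Z)},\label{chi2}\\
\frac{\chi_1(\fq)}{f(\fq)}&=\frac{E_\fp(\fq)}{E_\fp(\fo_+)}\,\frac{\theta(\widehat Z-\cA(\fq))\,\theta(\vec Z-\vec\eta_+)}{\theta(\vec Z-\cA(\fq))\,\theta(\widehat Z-\vec\eta_+)}.\label{chi1}
\end{align}
The quotient of \eqref{chi1} by \eqref{chi2} is $\widehat f/f$. Comparison with \eqref{ftheta} gives $\widehat\gamma=\gamma e^{\ii k}$. Finally, \eqref{chi} shows that $(\chi_1/f)(\infty_+)=a/\ep^*$, and \eqref{chi1} then gives \eqref{atheta}.
\end{proof}

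\begin{proposition}\label{P-tori}
Let $L\in\cL(R)$ have coordinates $(\vec Z,\gamma)$. Then
\[
(\vec Z+\vec z,\gamma e^{\ii\phi}),\qquad \vec z\in\RR^g/\ZZ^g,\quad\phi\in\RR/2\pi\ZZ,
\]
are the coordinates of distinct matrices in $\cL(R)$. They form a torus on which $|\theta(\vec Z+\vec z)/\theta(\vec Z+\vec z-\vec\eta_+)|$ is constant. The set $\cL(R)$ is a disjoint union of finitely many such tori.
\end{proposition}

\begin{proof}
The rotation $F\to e^{\ii\phi}F$ multiplies $\gamma$ by $e^{\ii\phi}$. The map $(\fp_1,\dots,\fp_g)\mapsto\sum\cA(\fp_i)$ is locally biholomorphic where the values $\zeta(\fp_i)$ are distinct. So the group generated by all the vectors $\vec\Omega$ contains an open subset of $\RR^g$, and hence equals $\RR^g$. The stated set is therefore the orbit of $L$ under the rotations and all the maps $S_\fp$. The matrices are distinct because the only real periods are the integer vectors. They depend continuously on $(\vec z,\phi)$, since $F^*$ and $G$ are recovered from $f$ by interpolation at generic points. The modulus of the theta quotient is invariant under each $S_\fp$, by \eqref{atheta} and $|a|=|\ep|$.

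There are at most two values of $G(0)$. If $L$ and $L'$ have the same value, then \eqref{div} shows that $\cD-\cD'$ is equivalent to $\tau(\cD-\cD')$. Hence $2\Im(\vec Z-\vec Z')\in(\Im B)\ZZ^g$. This leaves at most $2^g$ classes of $\vec Z$ modulo $\RR^g$ and periods. If $\vec Z$ and $\vec Z'$ differ by a period, then $\cD=\cD'$ and $f'=cf$, and $|c|=1$ by \eqref{f}. So each class is a single orbit.
\end{proof}

\section{Quasi-periodic solutions to the reduced equation}\label{sec-4}

We first determine the tori and a base point on each. Write the roots of $R$ as $-r_1^2,\dots,-r_{2g+2}^2$, where
\[
0\le r_1<\dots<r_{2n},\qquad r_{2j}=r_{2j-1}^*\ \text{ and }\ \Re r_{2j}>0\ \text{ for }j>n.
\]
For $r\geq0$, the polynomial $R(-r^2)$ is positive exactly on the intervals $I_0=[0,r_1)$, $I_j=(r_{2j},r_{2j+1})$ and $I_n=(r_{2n},\infty)$. Here $I_0$ is empty if $r_1=0$, and $I_0=[0,\infty)$ if $n=0$. By \eqref{L}, $G(-r^2)^2\ge R(-r^2)$. So $G(-r^2)$ has a constant sign on each interval, and on $I_n$ this sign is $(-1)^{g+1}$.

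Put $s_j=1$ if the signs on $I_{j-1}$ and $I_j$ agree, and $s_j=-1$ otherwise. By convention $s_j=1$ for $j>n$, and $s_1=1$ if $r_1=0$. We call $s=(s_1,\dots,s_{g+1})$ the \emph{type} of $L$. There are $2^n$ possible types if $R(0)\ne0$, and $2^{n-1}$ if $R(0)=0$. For each of them define real polynomials $G_s,F_s$ and a number $U_s>0$ by
\begin{gather}
(-1)^{g+1}G_s(-r^2)+(-1)^grF_s(-r^2)=\prod_{j=1}^{g+1}(r+r_{2j})(r+s_jr_{2j-1}),\label{base}\\
U_s=\frac12\sum_{j=1}^{g+1}(r_{2j}+s_jr_{2j-1}).\label{U}
\end{gather}

\begin{proposition}\label{P-class}
For each possible type $s$, the matrices of type $s$ form exactly one torus. On this torus $|u(L)|\le U_s$, with equality exactly on the circle $(G,F)=(G_s,e^{\ii\phi}F_s)$.
\end{proposition}

\begin{proof}
\emph{Step 1: matrices with real $F$.} If $F$ is real, put $p(r)=(-1)^{g+1}G(-r^2)+(-1)^grF(-r^2)$. Then \eqref{L} says that $p$ is real and monic with $p(r)p(-r)=R(-r^2)$. Its solutions are
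\[
p=\prod_{i=1}^{2g+2}(r+e_ir_i),\qquad e_i=\pm1,\qquad e_{2j-1}=e_{2j}\ \text{ for }j>n,
\]
where we set $e_1=e_2$ if $r_1=0$. On $I_j$ the numbers $p(r)$ and $p(-r)$ have the same sign, which is therefore the sign of $(-1)^{g+1}G(-r^2)$. Counting the roots of $p$ between $I_{j-1}$ and $I_j$ gives $s_j=e_{2j-1}e_{2j}$. The coefficient of $r^{2g+1}$ gives
\[
2u(L)=\sum_je_{2j}(r_{2j}+s_jr_{2j-1}),
\]
and every bracket is positive. So $(G_s,F_s)$ has type $s$ and $u=U_s$. Among the matrices of type $s$ with real $F$, we have $|u|\le U_s$, with equality only at $(G_s,\pm F_s)$.

The type is locally constant, so it is constant on each torus. Let $\mathcal C$ be a torus of type $s$, and let $L$ maximize $|u|$ on $\mathcal C$. It suffices to show that $L$ lies on the stated circle, since then every torus of type $s$ contains that circle. By Proposition \ref{P-tori}, $\mathcal C$ is open and closed in $\cL(R)$.

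\emph{Step 2: at the maximum, $F$ is real up to a phase.} Write $L=\sum L_d\lambda^d$. For $1\le j\le g$ consider the flow
\[
\dot L=\ii\Big[\sum_{d>2j}L_d\lambda^{d-2j},L\Big]=-\ii\Big[\sum_{d\le2j}L_d\lambda^{d-2j},L\Big].
\]
The first expression shows that $\ii\dot L\in\cQ$ is traceless and that $\det L$ is conserved. The second shows that $\dot L$ has degree at most $2g+1$, because $L_{2j}$ and $L_{2g+2}$ are diagonal. So the flow preserves $\mathcal C$. The coefficient of $\lambda^{2g+1}$ gives
\[
\dot F_g=-2\ii(G_jF_g-F_{j-1}),\qquad \big(|F_g|^2\big)^{\textstyle\cdot}=-4\Im(F_g^*F_{j-1}).
\]
If $F_g$ vanished identically on $\mathcal C$, all $F_{j-1}$ would vanish too, which is impossible. So $F_g\ne0$ at the maximum, and there all $F_{j-1}/F_g$ are real. After a rotation, $F$ is real.

\emph{Step 3: the maximum is $U_s$.} Suppose that $|u(L)|<U_s$, and put $G^t=(1-t)G+tG_s$ for $0\le t\le1$. We have $(G^t)^2\le R$ for $\zeta>0$ by convexity. For $\zeta<0$ we have $(G^t)^2\ge R$, because $G$ and $G_s$ have the same sign wherever $R>0$. Hence $Q^t=(R-(G^t)^2)/\zeta$ is a polynomial that is nonnegative on $\RR$. It has degree $2g$, and its leading coefficient is
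\[
R_{2g+1}-2G^t_g=4(1-t)|u(L)|^2+4tU_s^2,
\]
where $R_{2g+1}$ is the coefficient of $\zeta^{2g+1}$ in $R$.

The roots of $Q^t$ form $g$ conjugate pairs, a double real root counting as a pair. As $t\to0$ we have $Q^t\to F^2$, so these pairs tend to the pairs $\{\nu,\nu^*\}$, where $\nu$ runs over the roots of $F$. From each pair choose the member that tends to $\nu$. This gives polynomials $F^t\to F$ with $F^t(F^t)^*=Q^t$. For small $t>0$ the matrix $(G^t,F^t)$ lies in $\mathcal C$ and has larger $|u|$, which is a contradiction. By Step 1, $L$ lies on the circle.
\end{proof}

Fix a type $s$, and let $\nu_1,\dots,\nu_g$ be the roots of $F_s$. Put $\fo_\pm=(0,\pm G_s(0))$ and
\begin{gather*}
\vec Z_s=\sum_{i=1}^g\cA\big((\nu_i,G_s(\nu_i))\big)-\vec\eta_-+\vec K,\\
\Theta(\vec z)=\frac{\theta(\vec Z_s+\vec z-\vec\eta_+-\vec\eta_-)\,\theta(\vec Z_s-\vec\eta_+)}{\theta(\vec Z_s+\vec z-\vec\eta_+)\,\theta(\vec Z_s-\vec\eta_+-\vec\eta_-)},\qquad
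\Lambda(\vec z)=\frac{\theta(\vec Z_s+\vec z)\,\theta(\vec Z_s-\vec\eta_+)}{\theta(\vec Z_s+\vec z-\vec\eta_+)\,\theta(\vec Z_s)}.
\end{gather*}

\begin{theorem}\label{main}
Let $R$ be real and monic of degree $2g+2\geq4$, with simple roots, none of them positive. Let $s$ be a type, let $\fp_j\in\mathcal R$ lie over $-1/\ep_j$, and let $\vec\Omega_j,k_j,l_j$ be the real quantities \eqref{freq} for $\fp_j$. Take any $\vec z_0\in\RR^g$ and $\phi_0\in\RR$, and put $\vec z=\vec z_0+m_1\vec\Omega_1+m_2\vec\Omega_2$.

\noindent{\rm(i)} Equation \eqref{E} has the solution
\begin{equation}\label{sol}
u=U_s\,\Theta(\vec z)\Lambda(\vec z)\,e^{\ii(\phi_0+m_1k_1+m_2k_2)},\qquad
a_j=\ep_je^{\ii l_j}\,\frac{\Lambda(\vec z+\vec\Omega_j)}{\Lambda(\vec z)}.
\end{equation}
With the same $a_j$, the discrete KN, CLL and GI equations \eqref{Ek} have the solutions
\begin{equation}\label{solk}
q=U_s\,\Theta(\vec z)\Lambda(\vec z)^{1-\kappa}\exp\ii\big(\phi_0+m_1(k_1-\kappa l_1)+m_2(k_2-\kappa l_2)\big),\qquad\kappa=0,1,2.
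\end{equation}
{\rm(ii)} No denominator vanishes for real $\vec z$. The functions $\Theta$ and $\Lambda$ are analytic on $\RR^g/\ZZ^g$, so the solutions are quasi-periodic. Moreover $|\Lambda|=1$ and $|\Theta|\le1$, with $|\Theta(\vec z)|=1$ exactly for $\vec z\in\ZZ^g$. Hence $|u|=|q|\le U_s$. We have $\sup|u|=U_s$ for $\vec z_0=0$, and for every $\vec z_0$ if $\fp_1$ lies outside a set of measure zero.

\noindent{\rm(iii)} Every finite-gap solution with curve $\mathcal R$ has the form \eqref{sol}, up to the reversal of steps described in Proposition \ref{P-map}(iii). The Lax matrices fill exactly $2^n$ tori of dimension $g+1$ if $R(0)\ne0$, and $2^{n-1}$ such tori if $R(0)=0$.
\end{theorem}

\begin{proof}
By the proof of Proposition \ref{P-div}, the matrix $(G_s,F_s)$ has coordinates $(\vec Z_s,\gamma_s)$ for some $\gamma_s$. It has $u=U_s\ne0$, so $\theta(\vec Z_s-\vec\eta_+-\vec\eta_-)\ne0$ by \eqref{utheta}. By Propositions \ref{P-tori} and \ref{P-class}, the matrices of type $s$ are exactly those with coordinates $(\vec Z_s+\vec z,\gamma_se^{\ii\phi})$. Dividing \eqref{utheta} by its value at the base point gives $u(L)=U_s\Theta(\vec z)\Lambda(\vec z)e^{\ii\phi}$. Propositions \ref{P-map} and \ref{P-lin} now give \eqref{sol} and (iii). By \eqref{sol} we may take
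\begin{equation}\label{Phi}
e^{\ii\Phi}=\Lambda(\vec z)\,e^{\ii(m_1l_1+m_2l_2)},
\end{equation}
which gives \eqref{solk}.

The remaining denominators are nonzero by Proposition \ref{P-div}. Proposition \ref{P-tori} gives $|\Lambda|=1$, and Proposition \ref{P-class} gives the statement on $|\Theta|$. Finally, the multiples of $\vec\Omega_1$ are dense in $\RR^g/\ZZ^g$ unless $\vec c\cdot\vec\Omega_1\in\ZZ$ for some nonzero $\vec c\in\ZZ^g$. Each $\vec c\cdot\vec\Omega_1=-2\Re(\vec c\cdot\cA(\fp_1))$ is a nonconstant harmonic function of $\fp_1$. So the exceptional set has measure zero.
\end{proof}

As an example, reflect the two curves used in \cite{XLZ} by $\zeta\to-\zeta$. The genus one curve with $R=(\zeta+1)(\zeta+3)(\zeta+5)(\zeta+8)$ carries four tori, with maximal amplitudes
\[
U_s=\tfrac12\big(\sqrt3\pm1+\sqrt8\pm\sqrt5\big).
\]
The genus two curve has the extra factor $(\zeta+10)(\zeta+12)$. It carries eight tori, and $\frac12(\sqrt{12}\pm\sqrt{10})$ is added to these values.

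We turn to curves branched at infinity. Let $\check R$ be real of degree $2g+1\geq 3$, with $\check R(0)=1$ and with simple roots, none of them positive. Then $R=\zeta^{2g+2}\check R(1/\zeta)$ satisfies the hypotheses of Theorem \ref{main}, and $R(0)=0$. On $\mathcal R$, the function $\xi$ is a local coordinate at $\fo=\fo_\pm$. Take a solution \eqref{sol} for $R$. By \eqref{step}, $F(0)$ is a nonzero constant on the lattice. With an arbitrary $w_0\in\mathbb C$, define $w$, $d_j$ and $\Psi$ by
\begin{gather*}
w^*=w_0+F(0)^*\Big(\partial_\xi\cA(\fo)\cdot\nabla\log\theta(\vec Z_s+\vec z)-m_1d_1-m_2d_2\Big),\\
d_j=\partial_\xi\log E_{\fp_j}(\fo),\qquad \Psi=e^{\ii\Phi}\Big(\frac{\ep_1}{|\ep_1|}\Big)^{m_1}\Big(\frac{\ep_2}{|\ep_2|}\Big)^{m_2}.
\end{gather*}

\begin{proposition}\label{P-inf}
The functions $\check u=-\Psi^{-2}w$ and $\check a_j=1/a_j$ form a nonsingular solution of \eqref{E} with parameters $1/\ep_j^*$. It has a polynomial Lax matrix with spectral curve $\xi^2=\check R(\zeta)$. It is bounded if $d_1=d_2=0$, and otherwise grows linearly.
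\end{proposition}

\begin{proof}
Near $\fo$, equations \eqref{f} and \eqref{chi} give $\chi_2=1-b^*\xi/F(0)^*+O(\xi^2)$. Comparison with the logarithmic derivative of \eqref{chi2} gives $b_j=\Delta_jw$. Put $C=\diag(\Psi,\Psi^*)$ and
\[
\check M_j=\frac{\zeta}{|\ep_j|}(T_jC)^{-1}M_j(1/\lambda)\,C,\qquad \check L=\zeta^{g+1}C^{-1}L(1/\lambda)\,C.
\]
These matrices satisfy the compatibility relation in \eqref{zc} and $(T_j\check L)\check M_j=\check M_j\check L$, and $-\det\check L=\check R$. Since $T_j\Psi=\Psi a_j/|\ep_j|$, the matrix $\check M_j$ lies in $\cS_{1/\ep_j^*}$ and has entries $\check a_j=1/a_j$ and $\check b_j=\Psi^{-2}b_j/a_j$. Finally,
\[
\check a_j\check u-\check a_j^*T_j\check u=\Psi^{-2}\Delta_jw/a_j=\check b_j,
\]
so Proposition \ref{P-lax} applies. The last statement holds because $|\Psi|=1$ and $\theta(\vec Z_s+\vec z)$ has no zero on the real torus.
\end{proof}

\section{The periodic problem and the continuum limit}\label{sec-5}

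Fix $\alpha\in\RR$ and a staircase through the origin with period $\vec N=(N_1,N_2)$, and put $N=N_1+N_2$. We look for solutions with
\begin{equation}\label{per}
u(m+\vec N)=e^{2\ii\alpha}u(m),\qquad a_j(m+\vec N)=a_j(m).
\end{equation}
The initial data are the $N$ edge matrices along one period. By \eqref{ab} they form the real analytic manifold $(\mathbb{CP}^1)^N$. Below we write $x_\ep=2\Im\ep$ and $t_\ep=\Im\ep^2$.

\begin{proposition}\label{P-per}
For initial data outside a proper real analytic subset of $(\mathbb{CP}^1)^N$, equation \eqref{E} has exactly one solution satisfying \eqref{per}. It is given by \eqref{sol} with $g=N-1$. Zero is a branch point of its curve if and only if $e^{2\ii\alpha}=1$.
\end{proposition}

\begin{proof}
Let $C=\diag(e^{\ii\alpha},e^{-\ii\alpha})$, and extend the data along the staircase by $M_j(m+\vec N)=CM_j(m)C^{-1}$. By uniqueness, the resulting solution of \eqref{zc} has this property everywhere. Let $X(m)$ be $C^{-1}$ times the product of the edge matrices from $m$ to $m+\vec N$. Then $X\in\cQ$ and $(T_jX)M_j=M_jX$.

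Let $A\lambda^{2N}$ and $A'\lambda^{2N-1}$ be the top terms in the first row of $X$. The number $A$ does not depend on $m$. By \eqref{tele},
\[
A'=Au(m)-A^*e^{-2\ii\alpha}u(m+\vec N).
\]
Assume that $\Im A\ne0$. The difference $u(m+\vec N)-e^{2\ii\alpha}u(m)$ solves the homogeneous recursion for $u$, so it vanishes everywhere if it vanishes at the origin. Hence exactly one value of $u(0,0)$ gives \eqref{per}, and then $A'=2\ii u\Im A$. Therefore
\[
L=\frac{X-\frac12(\tr X)I}{\ii\Im A}
\]
has the form \eqref{L} with $g=N-1$, $u(L)=u$ and $G(0)=-\sin\alpha/\Im A$. If $R=-\det L$ has simple roots, the solution is finite-gap.

No steps are reversed. Indeed, the path defining $X(m)$ may start in the direction $j$, so $X(\lambda_j)$ annihilates $\ker M_j(\lambda_j)$. The eigenvalue of $L(\lambda_j)$ on this line is then $-\tr X(\lambda_j)/(2\ii\Im A)$, which does not depend on $m$.

Both $\Im A$ and the discriminant of $(\Im A)^2R$, taken as a form of degree $2N$, are real analytic in the data. It remains to find one point where neither vanishes. Let $\ep=\ep_{(1)},\dots,\ep_{(N)}$ be the parameters along the period. In \eqref{ab} take $y=\sqrt h$ on the first edge and $y=0$ on the others. Put $P=e^{-\ii\alpha}\prod_{i\ge2}(1+\ep_{(i)}\zeta)$, and let $H$ be the real polynomial equal to $\Im[(1+a\zeta)P]$ on $\RR$. Then
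\[
(\Im A)^2R=H^2+\zeta|b|^2PP^*,\qquad a=\ep(1+\ii x_\ep h)+O(h^2),\qquad|b|^2=x_\ep^2h+O(h^2).
\]
The expansion of $a$ shows that $\Im A\ne0$ for small $h>0$.

At $h=0$ the argument of $(1+a\zeta)P$ increases along $\mathbb{RP}^1$, with positive derivative, by a total of $N\pi$. So $H$ has $N$ simple zeros $\zeta_0\in\mathbb{RP}^1$. We rescale $H^2+\zeta|b|^2PP^*$ near each of them and let $h\to0$.
\begin{itemize}
\item If $\zeta_0\ne0,\infty$, put $\zeta=\zeta_0+\sqrt h\,v$. The limit is $H'(\zeta_0)^2v^2+\zeta_0x_\ep^2|P(\zeta_0)|^2$.
\item If $\zeta_0=0$, then $H(0)=0$ for all $h$. Put $\zeta=hv$. The limit is $H'(0)^2v^2+x_\ep^2v$.
\item If $\zeta_0=\infty$, multiply by $\zeta^{-2N}$ and put $1/\zeta=hv$. The limit is a nonzero multiple of $(x_\ep-\Sigma v)^2+x_\ep^2|\ep|^{-2}v$, where $\Sigma=\sum_i\Im\ep_{(i)}/|\ep_{(i)}|^2\ge x_\ep/(2|\ep|^2)$. Its discriminant $x_\ep^3|\ep|^{-2}(x_\ep|\ep|^{-2}-4\Sigma)$ is negative.
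\end{itemize}
Each limit has two simple zeros. By Hurwitz's theorem, $R$ has $2N$ simple roots for small $h>0$.
\end{proof}

In particular, generic strictly periodic solutions have zero as a branch point, a case excluded in \cite{XLZ}.

For the continuum limit, fix $R$ and $s$. Let $\fp$ be the point near $\infty_+$ over $-1/\ep$, lifted along a short path. In the local coordinate $\ep$, the involution $\rho$ is $\ep\to\ep^*$. By \eqref{freq} and the antisymmetry of $E$, we have $(\vec\Omega,k,l)=W(\ep)-W(\ep^*)$, where
\[
W=\Big(-\cA(\fp),\ -\ii\log\frac{E(\fp,\fo_-)}{E(\fp,\fo_+)},\ -\ii\log\frac{E(\fp,\infty_+)}{\ep E(\fp,\fo_+)}\Big)
\]
is holomorphic at $\ep=0$. Since $(\vec\Omega,k,l)$ is real, it has a convergent expansion
\begin{equation}\label{V}
(\vec\Omega,k,l)=\sum_{d\ge1}V_d\Im\ep^d,\qquad V_d\in\RR^{g+2}.
\end{equation}
On the space of $Y=(\vec z,\phi,\psi)\in\RR^{g+2}$ define $u=U_s\Theta(\vec z)\Lambda(\vec z)e^{\ii\phi}$, $\Phi=\psi+\arg\Lambda(\vec z)$ and $q=e^{-\ii\kappa\Phi}u$. Put $Y_0=(\vec z_0,\phi_0,0)$.

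\begin{proposition}\label{P-lim}
The function $q(x,t)=q(Y_0+\frac x2V_1+tV_2)$ solves \eqref{Kundu}. Let $q_h$ be the lattice solution \eqref{solk} with $\ep_1=he^{\pi\ii/3}$, $\ep_2=he^{2\pi\ii/3}$ and $\fp_1,\fp_2$ near $\infty_+$. Then \eqref{Miwa} reads $x=\sqrt3h(m_1+m_2)$, $t=\frac{\sqrt3}2h^2(m_1-m_2)$. For small $h$ and all $(m_1,m_2)\in\ZZ^2$,
\[
|q_h(m_1,m_2)-q(x,t)|\le c\,(h^4|x|+h^2|t|),
\]
where $c$ depends only on $R$ and $s$.
\end{proposition}

\begin{proof}
Put $\partial_x=\frac12V_1\cdot\nabla$ and $\partial_t=V_2\cdot\nabla$, and let $\ep$ be $\ep_1$ or $\ep_2$. The expansions below are uniform in $Y$ and may be differentiated in $Y$. By \eqref{V},
\[
\Delta=x_\ep\partial_x+\tfrac12x_\ep^2\partial_x^2+t_\ep\partial_t+O(h^3).
\]
The parameter $y$ in \eqref{ab} satisfies $y^*=\zeta F^*/(\xi+G)$ at $\fp$, so $y=u+O(h)$. Hence $a=\ep(1+\ii x_\ep|u|^2)+O(h^3)$. Using $t_\ep=x_\ep\Re\ep$, we find
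\begin{equation}\label{bexp}
b=(a-a^*)u-a^*\Delta u=\ii x_\ep u+\tfrac\ii2x_\ep^2u_x+t_\ep\big(2\ii|u|^2u-u_x\big)+O(h^3).
\end{equation}
It follows that
\[
\Delta_2b_1-\Delta_1b_2=x_{\ep_1}x_{\ep_2}\Re(\ep_2-\ep_1)\big(\ii u_t+u_{xx}-2\ii(|u|^2u)_x\big)+O(h^4).
\]
The left side vanishes at every $Y$ by Theorem \ref{main}, and the prefactor equals $-3h^3$. So $u$ solves \eqref{KN}.

Comparing \eqref{bexp} with \eqref{ab} gives $y=u+\ep^*(|u|^2u+\ii u_x)+O(h^2)$. Therefore
\begin{align*}
\Delta\Phi=\arg(a/\ep)&=x_\ep|y|^2+t_\ep|y|^4+O(h^3)\\
&=x_\ep|u|^2+\tfrac12x_\ep^2(|u|^2)_x+t_\ep\big(3|u|^4-2\Im(u^*u_x)\big)+O(h^3).
\end{align*}
So $\Phi_x=|u|^2$ and $\Phi_t=3|u|^4-2\Im(u^*u_x)$. With these relations, the substitution $u=e^{\ii\kappa\Phi}q$ turns \eqref{KN} into \eqref{Kundu}.

Finally, $\Im\ep_2^d=(-1)^{d+1}\Im\ep_1^d$ and $\Im\ep_1^3=0$. By \eqref{V}, the arguments $Y$ of $q_h(m_1,m_2)$ and $q(x,t)$ differ by
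\[
\sum_{d\ge4}V_d\big(m_1+(-1)^{d+1}m_2\big)h^d\sin\frac{d\pi}3=O(h^2|t|+h^4|x|).
\]
The function $q(Y)$ is smooth and periodic, hence Lipschitz, and the estimate follows.
\end{proof}

\section{Conclusions}\label{sec-6}

We obtained the finite-gap solutions of a fully discrete DNLS equation with complex conjugate reduction, together with those of its CLL and GI forms. The theta function formulas of \cite{XLZ} describe two independent complex fields. The formulas here describe a single field, and they are proved to be nonsingular, quasi-periodic and complete for the curves considered. They have a sharp amplitude bound on each real torus, they solve the generic periodic problem, and they converge to solutions of \eqref{KN} and \eqref{Kundu}. Curves branched at zero are covered by the same formula. Curves branched at infinity give solutions that can grow linearly.

Some questions remain open. We have not treated singular curves, which occur for the exceptional periodic data and should give solitons on quasi-periodic backgrounds. Nor have we treated curves branched at both zero and infinity. It would also be useful to know whether the maps $S_\fp$ are symplectic in a sense matching the nonlinearized maps of \cite{XCZ,XLZ}.

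\begin{thebibliography}{99}

\bibitem{KN} D.J. Kaup, A.C. Newell, An exact solution for a derivative nonlinear Schr\"odinger equation, J. Math. Phys. 19 (1978) 798--801.

\bibitem{Kundu} A. Kundu, Landau--Lifshitz and higher-order nonlinear systems gauge generated from nonlinear Schr\"odinger-type equations, J. Math. Phys. 25 (1984) 3433--3438.

\bibitem{CLL} H.H. Chen, Y.C. Lee, C.S. Liu, Integrability of nonlinear Hamiltonian systems by inverse scattering method, Phys. Scr. 20 (1979) 490--492.

\bibitem{GI} V.S. Gerdjikov, M.I. Ivanov, The quadratic bundle of general form and the nonlinear evolution equations II, Bulg. J. Phys. 10 (1983) 130--143.

\bibitem{XCZ} X. Xu, C. Cao, D.-j. Zhang, Algebro-geometric solutions to the lattice potential modified Kadomtsev--Petviashvili equation, arXiv:2111.10775.

\bibitem{XYLZ} X. Xu, D. Yi, X. Li, D.-j. Zhang, Algebro-geometric integration to the discrete Chen--Lee--Liu system, arXiv:2503.00889.

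\bibitem{XLZ} X. Xu, W. Liu, J. Zhu, Explicit quasi-periodic solutions to the discrete derivative nonlinear Schr\"odinger equation, arXiv:2610.31347.

\bibitem{Ts15} T. Tsuchida, On a new integrable discretization of the derivative nonlinear Schr\"odinger (Chen--Lee--Liu) equation, arXiv:1501.01956.

\bibitem{Ts24} T. Tsuchida, On an integrable discretization of the massive Thirring model in light-cone coordinates and the associated Yang--Baxter map, arXiv:2408.13913.

\bibitem{NCQ} F.W. Nijhoff, H.W. Capel, G.R.W. Quispel, Integrable lattice version of the massive Thirring model and its linearization, Phys. Lett. A 98 (1983) 83--86.

\bibitem{Ts02} T. Tsuchida, Integrable discretizations of derivative nonlinear Schr\"odinger equations, J. Phys. A 35 (2002) 7827--7847.

\bibitem{KM} S. Konstantinou-Rizos, A.V. Mikhailov, Darboux transformations, finite reduction groups and related Yang--Baxter maps, arXiv:1205.4910.

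\bibitem{KIPP} \v Z. Krajnik, E. Ilievski, T. Prosen, V. Pasquier, Anisotropic Landau--Lifshitz model in discrete space-time, arXiv:2104.13863.

\bibitem{MZ} X.-g. Mu, S.-l. Zhao, Discrete Gerdjikov--Ivanov models and their higher-order counterparts from the Cauchy matrix scheme, arXiv:2607.09333.

\bibitem{GN} P.G. Grinevich, S.P. Novikov, Topological charge of the real periodic finite-gap sine-Gordon solutions, arXiv:math-ph/0111039.

\bibitem{Ch} I.V. Cherednik, Reality conditions in ``finite-zone integration'', Sov. Phys. Dokl. 25 (1980) 450--452.

\bibitem{Wright} O.C. Wright III, Maximal amplitudes of hyperelliptic solutions of the derivative nonlinear Schr\"odinger equation, Stud. Appl. Math. 144 (2020).

\bibitem{BT} M. Bertola, A. Tovbis, Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation, Comm. Math. Phys. 354 (2017) 525--547.

\bibitem{Fay} J.D. Fay, Theta Functions on Riemann Surfaces, Lecture Notes in Mathematics 352, Springer, Berlin, 1973.

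\bibitem{Mumford} D. Mumford, Tata Lectures on Theta I, II, Birkh\"auser, Boston, 1983, 1984.

\end{thebibliography}

\end{document}
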